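\documentclass[reqno]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{definition}[theorem]{Definition}

\def\subhead{\smallskip\noindent\textbf}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\TT}{\mathcal T}

\begin{document}

\title[Quotients that preserve the Laplacian absolute]{Quotients of finitely generated groups that preserve the Laplacian absolute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vershik and Malyutin proved that the Laplacian absolute of a finitely generated group $G$ is unchanged on passing to $G/K$ if $K$ is totally distorted and consists of elements with finite conjugacy classes. We replace this sufficient condition by a criterion. If $G$ is virtually solvable or linear over a field, then the Laplacian absolute is preserved if and only if $K$ is totally distorted and lies in the FC-hypercentre of $G$. The same holds in every $G$ for finitely generated kernels that are not of intermediate growth.

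We also show that the criterion is false in general. There is a finitely generated group with trivial FC-hypercentre and an infinite normal subgroup whose factoring out preserves the Laplacian absolute for every system of generators.
\end{abstract}

\maketitle

\section{Introduction}

The absolute of a group with a fixed system of generators is the set of ergodic Markov measures that share their cotransition probabilities with the simple random walk. Vershik and Malyutin~\cite{VM} identified its nondegenerate part, the Laplacian absolute, with the set of minimal positive eigenfunctions of the Laplace operator, taken up to a scalar and for all eigenvalues at once; see also~\cite{DGP}. Their Theorem~4.2 states that an epimorphism $G\to G/K$ preserves the Laplacian absolute if $K$ is totally distorted and every element of $K$ has a finite conjugacy class in~$G$. It extends Margulis' theorem~\cite{Ma} that on a nilpotent group the minimal positive eigenfunctions are multiplicative. An extension of Margulis' theorem in another direction, to graphs with a nilpotent group action, is given in~\cite{Ri}.

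The subject of this paper is the problem of finding \emph{all} kernels $K$ with this property. The theorem of Vershik and Malyutin can be iterated, which gives every totally distorted normal subgroup of the FC-hypercentre. The natural guess is that there are no others. The theory of bounded harmonic functions supports this guess. The FC-hypercentre acts trivially on the Poisson boundary of every nondegenerate random walk (\cite{Ja}, \cite{EK}, \cite{Go}), and Erschler and Kaimanovich~\cite{EK}, following~\cite{FHTV}, showed that for a suitable walk it is the whole kernel of the action. These walks have infinite support, however. For a finitely supported walk the kernel may be much larger (\cite{EF}, \cite{Go}), and the question is whether the positive eigenfunctions detect the difference.

The closest known results in this converse direction concern the existence of a single nonconstant positive harmonic function. Such a function exists on every group of exponential growth. This is due to Bougerol and \'Elie~\cite{BoE} for closed subgroups of real linear groups and to Amir and Kozma~\cite{AK} in general; Polymerakis~\cite{Po} gave a proof through the Green function. We use a version of that argument relative to a normal subgroup.

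We prove that the guess is correct for all virtually solvable groups and all linear groups (Theorem~\ref{th:criterion}), and that it is wrong for arbitrary finitely generated groups (Theorem~\ref{th:example}). All results hold for arbitrary positive weights on the generators, and no symmetry is assumed.

The contents of the sections are as follows.

Section~2 fixes the terminology and restates the problem in terms of eigenfunctions.

Section~3 gives conditions on the kernel that are necessary in every finitely generated group (Theorem~\ref{th:necessary}). Total distortion is one of them. Another is that the powers of a finite subset of any coset of $K$ grow subexponentially.

Section~4 contains the criterion. It also answers a question from \cite[Remarks~3.7, item~4]{VM} for all groups that are not of intermediate growth: such a group acts trivially on its Laplacian absolute if and only if it is finite-by-nilpotent (Corollary~\ref{cor:margulis}). For groups of intermediate growth we leave that question open.

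Section~5 contains the counterexample. Its kernel is a permutation module of the first Grigorchuk group.

\section{Definitions and notation}

\subhead{2.1. Eigenfunctions and the Laplacian absolute.}
Throughout, $G$ is a finitely generated group. A probability measure $\mu$ on $G$ is \emph{admissible} if its support $S$ is finite and generates $G$ as a semigroup. We write $\mu^n$ for its convolution powers and $|x|$ for the least $n\ge0$ with $x\in S^n$. A change of $S$ changes $|x|$ by at most a bounded factor. The Laplace operator is
$$
\Delta f(x)=\sum_{s\in S}\mu(s)f(xs).
$$
It commutes with left translations. If $f>0$ and $\Delta f=\lambda f$, then $\mu(s)f(xs)\le\lambda f(x)$, which gives Harnack's inequality
\begin{equation}\label{eq:harnack}
f(xy)\le C^{|y|}f(x).
\end{equation}
Such an $f$ is \emph{minimal} if every positive $\lambda$-eigenfunction below $f$ is a multiple of~$f$. By Choquet's theorem, every positive eigenfunction is an integral of minimal ones with the same eigenvalue (see~\cite[\S24]{Wo}).

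A positive $\lambda$-eigenfunction $f$ defines a measure $\nu_f$ on the space $S^\infty$ of infinite words, whose values on cylinders are
\begin{equation}\label{eq:nu}
\nu_f(s_1\dots s_n)=\lambda^{-n}\mu(s_1)\cdots\mu(s_n)\,f(s_1\cdots s_n)/f(1).
\end{equation}
For uniform $\mu$, Theorem~3.4 of~\cite{VM} says that the Laplacian absolute of $(G,S)$ is the set of measures $\nu_f$ with $f$ minimal. We take this as the definition of the \emph{Laplacian absolute} for every admissible~$\mu$. A quotient of $G$ carries the image of $\mu$. We use the same alphabet $S$ for it, so that its generators are counted with multiplicities.

\subhead{2.2. Negligible subgroups.}

\begin{definition}
A normal subgroup $K$ of $G$ is \emph{negligible} (for $\mu$) if every positive eigenfunction of $\Delta$ is constant on the cosets of $K$.
\end{definition}

\begin{lemma}\label{lem:dictionary}
The Laplacian absolutes of $G$ and $G/K$ coincide as sets of measures on $S^\infty$ if and only if $K$ is negligible.
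\end{lemma}

\begin{proof}
If $K$ is negligible, the two groups have the same cones of positive eigenfunctions. Conversely, \eqref{eq:nu} applied to a nonempty word equal to $1$ in $G$ shows that $\nu_f$ determines $\lambda$, and hence $f/f(1)$. So if the absolutes coincide, every minimal eigenfunction on $G$ is lifted from $G/K$, and then so is every positive one.
\end{proof}

A normal subgroup of $G$ contained in a negligible one is negligible. Since eigenfunctions lift, the image of a negligible subgroup in a quotient of $G$ is negligible.

\subhead{2.3. Distortion and the FC-hypercentre.}
As in~\cite{VM}, a subgroup $K$ is \emph{totally distorted} if $|k^n|=o(n)$ for every $k\in K$.

The \emph{FC-centre} of $G$ is the subgroup of elements with finite conjugacy classes. Factoring it out and repeating transfinitely gives an ascending series, whose last term is the \emph{FC-hypercentre} $\operatorname{HFC}(G)$. The group $G/\operatorname{HFC}(G)$ has trivial FC-centre. A normal subgroup $K$ lies in $\operatorname{HFC}(G)$ if and only if $K/N$ meets the FC-centre of $G/N$ nontrivially for every normal subgroup $N$ of $G$ properly contained in~$K$.

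A \emph{normal section} is a quotient $K_1/K_2$ of normal subgroups of $G$. We call it \emph{almost nilpotent in $G$} if it has a finite $G$-invariant series, each factor of which is centralized by a subgroup of finite index in~$G$. Finite normal sections have this property. A normal subgroup with this property lies in $\operatorname{HFC}(G)$.

A finitely generated group has \emph{intermediate growth} if its growth is subexponential but not polynomial. By Gromov's theorem~\cite{Gr}, groups of polynomial growth are virtually nilpotent.

\section{The Green function and necessary conditions}

In this section $G$ is arbitrary. We derive algebraic properties of a negligible subgroup from the behaviour of the Green function along its cosets.

\begin{theorem}\label{th:necessary}
Let $K$ be negligible for some admissible measure on $G$.

{\rm1.} The subgroup $K$ is totally distorted.

{\rm2.} For every $g\in G$ and every nonempty finite $\Phi\subset K$, the cardinality of $(\Phi g)^n$ grows subexponentially in $n$. In particular, finitely generated subgroups of $K$ have subexponential growth.

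{\rm3.} Every subgroup $H$ with $HK=G$ has finite index in $G$.

{\rm4.} If $G/K$ has subexponential growth, then so does $G$.
\end{theorem}

The case $g=1$ of Claim~2 is essentially the argument of \cite{AK} and~\cite{Po}.

We may assume that $G$ is infinite. Fix $\lambda>1$ and put $\Gamma=\sum_{n\ge0}\lambda^{-n}\mu^n$. This function is summable, and there are constants $c,C>0$ with
\begin{equation}\label{eq:green}
c^{|x|}\le\Gamma(x)\le C\lambda^{-|x|}.
\end{equation}
For each $m$ we have $\mu^m*\Gamma\le\lambda^m\Gamma$, with equality outside a finite set.

\begin{lemma}\label{lem:slow}
Let $K$ be negligible. If $zK=z'K$, then $\Gamma(zx)/\Gamma(z'x)\to1$ as $x\to\infty$. Consequently, if $\nu$ is a finitely supported probability measure with the same image in $G/K$ as $\mu^m$, then
\begin{equation}\label{eq:lift}
\frac1{\Gamma(x)}\sum_y\nu(y)\Gamma(y^{-1}x)\longrightarrow\lambda^m\qquad(x\to\infty).
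\end{equation}
\end{lemma}

\begin{proof}
Put $f_x(y)=\Gamma(y^{-1}x)/\Gamma(x)$. The inequalities $\mu^m*\Gamma\le\lambda^m\Gamma$ show that, for fixed $y$, the values $f_x(y)$ are bounded away from $0$ and $\infty$. Also $\Delta f_x=\lambda f_x$ away from the point~$x$. So every sequence $x\to\infty$ has a subsequence along which $f_x$ converges pointwise to a positive eigenfunction. This limit is constant on the cosets of $K$, which proves the first assertion. Formula~\eqref{eq:lift} holds for $\nu=\mu^m$, and by the first assertion moving mass within cosets does not change the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:necessary}]
1. If $k\in K$ has infinite order, then $\Gamma(k^{n+1})/\Gamma(k^n)\to1$. Hence $\Gamma(k^n)=e^{o(n)}$, and $|k^n|=o(n)$ by~\eqref{eq:green}.

2. Put $\gamma(y)=\max_m\lambda^{-m}\mu^m(yK)\in(0,1]$. Then $\gamma(yy')\ge\gamma(y)\gamma(y')$. So the limit $\theta=\lim\gamma(g^n)^{1/n}$ exists, and $\gamma(g)^n\le\gamma(g^n)\le\theta^n$. Therefore
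\begin{equation}\label{eq:fibre}
\sum_{x\in g^nK}\Gamma(x)\le\sum_{m\ge0}\min\{\gamma(g^n),\lambda^{-m}\}\le C_1n\theta^n\qquad(n\ge1).
\end{equation}
Given $y$ and $m$, apply \eqref{eq:lift} at the point $yx$, with a measure $\nu$ such that $\nu(y)=\mu^m(yK)$. Keeping one term of the sum and maximizing over $m$, we get
$$
\liminf_{x\to\infty}\Gamma(yx)/\Gamma(x)\ge\gamma(y).
$$
Fix $L\ge1$ and let $Y=(\Phi g)^L$, a finite subset of $g^LK$. There is a finite set $B\ni1$ such that $\Gamma(yx)\ge\frac12\gamma(g^L)\Gamma(x)$ for $y\in Y$ and $x\notin B$. For a product $x=y_n\cdots y_1$ of elements of $Y$, consider the largest $j\ge0$ with $y_j\cdots y_1\in B$. This gives
$$
\Gamma(x)\ge c_L\bigl(\tfrac12\gamma(g^L)\bigr)^n,\qquad c_L=\min_{B\cup YB}\Gamma>0 .
$$
By \eqref{eq:fibre}, $\#Y^n\le c_L^{-1}C_1Ln\bigl(2\theta^L/\gamma(g^L)\bigr)^n$. So the exponential growth rate of the submultiplicative sequence $\#(\Phi g)^n$ is at most $2^{1/L}\theta/\gamma(g^L)^{1/L}$. This tends to $1$ as $L\to\infty$.

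3. Choose $\nu$ supported in $H$ with the same image as $\mu$. On each coset $Hx$ the summable function $\Gamma$ attains its maximum. At a maximum point the left-hand side of \eqref{eq:lift} is at most $1<\lambda$. So all these points lie in one finite set.

4. Choose $\nu$ with the same image as $\mu^m$, with support $Y_m$ meeting each coset of $K$ at most once. Then $\#Y_m=e^{o(m)}$. By \eqref{eq:lift}, for each $x$ outside a finite set $B_m$ there is $y\in Y_m$ with $\Gamma(y^{-1}x)\ge\lambda^{m/2}\Gamma(x)$. Start from any $x$ with $|x|\le n$, where $n\ge1$, and repeat the step $x\mapsto y^{-1}x$. By \eqref{eq:green}, we reach $B_m$ after at most $C_2n/m$ steps, with $C_2$ independent of $m$ and~$n$. So the exponential growth rate of $G$ is at most $(\#Y_m+1)^{C_2/m}$, which tends to~$1$.
\end{proof}

\section{A criterion for the preservation of the Laplacian absolute}

In this section we show that the sufficient and the necessary conditions meet in several large classes of groups.

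\begin{theorem}\label{th:criterion}
Let $K$ be a normal subgroup of a finitely generated group $G$ with an admissible measure.

{\rm1.} If $K$ is totally distorted and $K\subset\operatorname{HFC}(G)$, then the Laplacian absolutes of $G$ and $G/K$ coincide.

{\rm2.} The converse holds in each of the following cases:
\begin{itemize}
\item[(a)] $G$ is virtually solvable or, more generally, its image in $\operatorname{Aut}K$ is;
\item[(b)] $G$ is linear over a field;
\item[(c)] $K$ is finitely generated and not of intermediate growth;
\item[(d)] the epimorphism $G\to G/K$ splits.
\end{itemize}
\end{theorem}

Claim~1 is only an iteration of \cite[Lemma~4.3]{VM}; the new part is Claim~2. Its proof needs a lemma on linear sections and a lemma on solvable groups. We first recall two classical facts about a finitely generated field~$\Bbbk$.

\smallskip
(F1) If $\theta\in\Bbbk^\times$ is not a root of unity, then $|\theta|\ne1$ for some absolute value on $\Bbbk$ \cite[Lemma~4.1]{Ti}.

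(F2) If all eigenvalues of all elements of $H\le GL_n(\Bbbk)$ are roots of unity, then the largest unipotent normal subgroup of $H$ has finite index. Indeed, only finitely many roots of unity have degree at most $n$ over $\Bbbk$. So $H$ has finitely many traces on each composition factor of $\overline\Bbbk{}^{\,n}$, and by Burnside's theorem it acts on each factor through a finite group.

\begin{lemma}[on linear sections]\label{lem:linear}
Let $K$ be negligible and let $K_1/K_2$ be a normal section with $K_1\subset K$. Suppose that it embeds equivariantly, as a group, in a finite-dimensional $G$-module $V$ over a finitely generated field~$\Bbbk$. Then $K_1/K_2$ is almost nilpotent in~$G$.
\end{lemma}

\begin{proof}
Let $\iota\colon K_1\to V$ be the given homomorphism. We may assume that its image spans~$V$. Suppose that some $g\in G$ has an eigenvalue $\theta$ on $V$ which is not a root of unity. Apply (F1) to $\Bbbk(\theta)$ and replace $g$ by a power, so that $|\theta|\ge3$. Take a nonzero linear map $\chi\colon V\to\Bbbk(\theta)$ with $\chi(gv)=\theta\chi(v)$, and take $k\in K_1$ with $\chi(\iota k)\ne0$. For $\epsilon_j\in\{0,1\}$ we have
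\begin{equation}\label{eq:words}
(k^{\epsilon_0}g)\cdots(k^{\epsilon_{n-1}}g)=k_0^{\epsilon_0}\cdots k_{n-1}^{\epsilon_{n-1}}\,g^n,\qquad k_j=g^jkg^{-j}.
\end{equation}
The sums $\sum\epsilon_j\theta^j$ are distinct, so these $2^n$ elements are distinct. This contradicts Claim~2 of Theorem~\ref{th:necessary}.

By (F2), a normal subgroup $G_1$ of finite index acts unipotently on $V$. If $I$ is its augmentation ideal, the series $V\supset IV\supset I^2V\supset\cdots$ is $G$-invariant and reaches zero by Kolchin's theorem. Intersect it with $\iota(K_1)$.
\end{proof}

A \emph{closure} on a set $X$ is a map $Y\mapsto[Y]$ on its subsets such that $Y\subset[Y]=[[Y]]$ and $[Y]$ is the union of the closures of the finite subsets of~$Y$. A set is \emph{bounded} if it lies in the closure of a finite set. For the closure $[Y]=Y$ the next lemma is a theorem of Lennox (see~\cite{LR}), and closely related statements about modules and normal subgroups occur in Brookes' work on Engel elements~\cite{Br}. We prove it for arbitrary closures, because the induction passes from one closure to another.

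\begin{lemma}[on solvable groups]\label{lem:closure}
Let a finitely generated solvable group $A$ act on a set $X$ and preserve a closure on it. Suppose that $X$ is the closure of a finite union of $A$-orbits, and that all orbits of cyclic subgroups of $A$ are bounded. Then $X$ is bounded.
\end{lemma}

\begin{proof}
If $Y$ is bounded and $g\in A$, then $\langle g\rangle Y$ is bounded. Hence $PY$ is bounded for every finitely generated abelian subgroup $P$.

We use induction on the derived length, the case $A=1$ being clear. Let $N$ be the last nontrivial term of the derived series. The closure of an $N$-invariant set is $N$-invariant, so we get a closure on the set of $N$-orbits. The action of $A/N$ on this set satisfies the hypotheses. Hence $X=[NW]$ for a finite set $W$. In particular, every bounded set lies in $[PW]$ for some finitely generated $P\le N$.

For $P\le N$, let $P^*$ be the stabilizer of $[PW]$ in $N$. Since $N$ is abelian, $n\in P^*$ if and only if $n^{\pm1}W\subset[PW]$. So $P\mapsto P^*$ is monotone, $[P^*W]=[PW]$, and $P\subset P^*=P^{**}$.

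\smallskip
\emph{Step 1. For $g\in A$ and a finitely generated $P\le N$, there is a finitely generated $Q\le N$ such that $P_j:=g^jPg^{-j}\subset Q^*$ for all $j\in\mathbb Z$.}

Enlarge $P$ so that $g^{\pm1}W\subset[PW]$. Then $g^{j-1}W\subset[P_jg^jW]$, and so $W\subset[P_1\cdots P_m\,g^mW]$ for $m\ge1$. Let $n$ run over a finite symmetric generating set of $P$, and put $n_j=g^jng^{-j}$. The sets $\langle n_2g\rangle W$ are bounded, so they lie in $[QW]$ for some finitely generated $Q\supset P_0P_1$. Since $(n_2g)^m=n_2\cdots n_{m+1}g^m$, we have
$$
n_2\cdots n_{m+1}W\subset[P_1\cdots P_m\,(n_2g)^mW]\subset[QP_1\cdots P_mW].
$$
The last set is invariant under $n_2\cdots n_m$, so it contains $n_{m+1}W$. Thus $P_{m+1}\subset(QP_1\cdots P_m)^*$, and by induction $P_j\subset Q^*$ for all $j\ge0$. Repeat the argument for $g^{-1}$ and enlarge~$Q$.

\smallskip
\emph{Step 2. A closure on $A/N$.}

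Fix a finite symmetric generating set $\Sigma$ of $A$ and a finitely generated $L\le N$ with $\Sigma W\subset[LW]$. Write $\bar a$ for the image of $a$ in $A/N$, and regard $A/N$ as a Cayley graph. The subgroup $L_{\bar a}=aLa^{-1}$ depends only on $\bar a$. For $\Omega\subset A/N$, let $L_\Omega$ be generated by the $L_{\bar a}$ with $\bar a\in\Omega$. We have
\begin{equation}\label{eq:move}
asW\subset[L_{\bar a}\,aW]\qquad(a\in A,\ s\in\Sigma).
\end{equation}
Let $\Omega$ be finite and connected, and let $\bar a\in\Omega$. By \eqref{eq:move}, the set $[L_\Omega aW]$ does not change when $a$ is replaced by a neighbour $as$ lying over $\Omega$. Replacing $a$ by $na$ with $n\in N$ translates the set by $n$. So its stabilizer $\St(\Omega)$ in $N$ does not depend on~$a$. The map $\St$ is monotone, $\St(\bar a\Omega)=a\St(\Omega)a^{-1}$ for all $a\in A$, and $\St(\Omega)=L_\Omega^*$ if $1\in\Omega$.

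Call $D\subset A/N$ closed if, for every finite connected $\Omega\subset D$, it contains each neighbour $\bar a$ of $\Omega$ with $L_{\bar a}\subset\St(\Omega)$. Passing to the smallest closed superset is a closure on $A/N$, invariant under left translations.

For a finite connected $\Omega\ni1$, the closure of $\Omega$ is the connected component $D_\Omega$ of $1$ in $\{\bar a:L_{\bar a}\subset L_\Omega^*\}$. Indeed, the points of $D_\Omega$ can be added to $\Omega$ one at a time. Conversely, $D_\Omega$ is closed, because a finite connected subset of $D_\Omega$ lies in a finite connected $\Omega'\subset D_\Omega$ containing $1$, and $\St(\Omega')=L_{\Omega'}^*\subset L_\Omega^{**}=L_\Omega^*$.

\smallskip
\emph{Step 3. Conclusion.}

By \eqref{eq:move}, $aW\subset[L_\Omega W]$ whenever $\Omega$ contains the image of a path from $1$ to~$a$. So each finitely generated $Q\le N$ lies in $L_\Omega^*$ for some finite connected $\Omega\ni1$.

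Any orbit of $\langle\bar g\rangle$ in $A/N$ lies in a connected set $\langle\bar g\rangle\Omega_0$ with $\Omega_0\ni1$ finite. Step~1 with $P=L_{\Omega_0}$ shows that this set lies in some $D_\Omega$, so it is bounded. The induction hypothesis, applied to the action of $A/N$ on itself, now gives $A/N=D_\Omega$ for some~$\Omega$. Then all $L_{\bar a}$ lie in $L_\Omega^*$, so $AW\subset[L_\Omega^*W]=[L_\Omega W]$. Thus $X=[L_\Omega W]$, which is bounded.
\end{proof}

\begin{proof}[Proof of Claim~1 of Theorem~\ref{th:criterion}]
By Lemma~\ref{lem:dictionary}, we must show that $K$ is negligible. The elements $k\in K$ such that $f(kx)=f(x)$ for all $x$ and all positive eigenfunctions $f$ form a normal subgroup of $G$. Factoring it out, we may assume that it is trivial. If $K\ne1$, take $k\in K\setminus\{1\}$ with a finite conjugacy class, and let $f$ be minimal. By \eqref{eq:harnack}, $f(kx)=f(x\cdot x^{-1}kx)\le C'f(x)$, so $f(kx)=tf(x)$ for a constant $t>0$. Then $t^n\le C^{|k^n|}$ for all $n\in\mathbb Z$, and distortion gives $t=1$. So $k$ fixes all minimal eigenfunctions, and hence all positive ones. This is a contradiction.
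\end{proof}

\begin{proof}[Proof of Claim~2 of Theorem~\ref{th:criterion}]
Let $K$ be negligible. By Theorem~\ref{th:necessary} it is totally distorted, and it remains to show that $K\subset\operatorname{HFC}(G)$.

(d) A complement to $K$ has finite index by Claim~3 of Theorem~\ref{th:necessary}. So $K$ is finite.

(c) The group $K$ has subexponential, hence polynomial, growth. So it has a characteristic torsion-free nilpotent subgroup of finite index. The upper central factors of this subgroup are normal sections of the form $\mathbb Z^r\subset\mathbb Q^r$. By Lemma~\ref{lem:linear}, $K$ is almost nilpotent in~$G$.

(b) We have $G\le GL_n(\Bbbk)$ with $\Bbbk$ finitely generated. Let $\theta$ be an eigenvalue of $k\in K$. For every absolute value on $\Bbbk(\theta)$ and the corresponding matrix norm, $|\theta|^m\le\|k^m\|\le C^{|k^m|}$ for all $m\in\mathbb Z$. So $|\theta|=1$, and $\theta$ is a root of unity by~(F1). By (F2), the largest unipotent normal subgroup $U$ of $K$ has finite index in $K$, and it is normal in~$G$. The span $\mathfrak a$ of $\{u-1:u\in U\}$ is a nilpotent algebra, invariant under conjugation by~$G$. Put $U_j=U\cap(1+\mathfrak a^j)$. The map $u\mapsto u-1$ embeds $U_j/U_{j+1}$ equivariantly in $\mathfrak a^j/\mathfrak a^{j+1}$. By Lemma~\ref{lem:linear}, $K$ is almost nilpotent in~$G$.

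(a) We start with Milnor's argument~\cite{Mi}. Let $k\in K$ and $g\in G$. By Claim~2 of Theorem~\ref{th:necessary}, two of the words \eqref{eq:words} are equal in $G$ for some $n$. Let $i\le j$ be the first and the last places where their exponents differ. Then $k_j\in\langle k_i,\dots,k_{j-1}\rangle$ and $k_i\in\langle k_{i+1},\dots,k_j\rangle$. Conjugating by powers of $g$, we see that $\langle k_l:l\in\mathbb Z\rangle$ is finitely generated.

Now let $X$ be the normal closure in $G$ of an element of $K$, and let $[Y]$ be the subgroup generated by $Y\subset X$. Let $A$ be a solvable subgroup of finite index in the image of $G$ in $\operatorname{Aut}K$. Lemma~\ref{lem:closure} applies and shows that $X$ is finitely generated. The group $X$ is virtually solvable, since this is true modulo its centre. By the Milnor--Wolf theorem (\cite{Mi}, \cite{Wolf}) it is not of intermediate growth. So $X\subset\operatorname{HFC}(G)$ by case~(c), and these subgroups $X$ cover~$K$.
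\end{proof}

The group acts on its Laplacian absolute by left translations of eigenfunctions. The class of a minimal $f$ is fixed exactly when $f/f(1)$ is a homomorphism to $\mathbb R_{>0}$. The following corollary is therefore a converse to Margulis' theorem.

\begin{corollary}\label{cor:margulis}
Let $G$ be a finitely generated group, not of intermediate growth, with an admissible measure. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ acts trivially on its Laplacian absolute;
\item[(ii)] $G$ and its abelianization have the same Laplacian absolute;
\item[(iii)] $G$ has a finite normal subgroup with nilpotent quotient.
\end{itemize}
\end{corollary}

\begin{proof}
Condition (ii) says that $[G,G]$ is negligible. It is equivalent to (i), since minimal eigenfunctions on an abelian group are multiplicative up to a scalar. Under (iii) we have $\operatorname{HFC}(G)=G$, and $[G,G]$ is totally distorted because this holds in nilpotent groups. So (ii) follows from Theorem~\ref{th:criterion}.

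Assume (ii). By Claim~4 of Theorem~\ref{th:necessary}, $G$ has subexponential growth, so it has a torsion-free nilpotent normal subgroup $N$ of finite index. For $g\in G$ and $n\in N$, the powers of $[g,n]$ have sublinear length in $G$, and hence in $N$. So $[g,n]$ vanishes in $(N/[N,N])\otimes\mathbb Q$. Thus $G$ acts trivially on this space, and therefore on all lower central factors of $N$ tensored with $\mathbb Q$. The isolators in $N$ of the terms of its lower central series then form a series from $N$ to $1$ which is central in~$G$. So some term $Z_c(G)$ of the upper central series has finite index. By Baer's theorem (see~\cite{LR}), the term $\gamma_{c+1}(G)$ of the lower central series is finite.
\end{proof}

\begin{remarks}
1. In cases (a)--(d), the preservation of the Laplacian absolute depends neither on the generators nor on their weights.

2. Section~3 uses only one eigenvalue $\lambda>1$. So in cases (a)--(d), if the positive eigenfunctions for one such eigenvalue are constant on the cosets of $K$, then the same holds for all eigenvalues.

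3. For symmetric measures, the step from (i) to subexponential growth in Corollary~\ref{cor:margulis} also follows from~\cite{AK}.
\end{remarks}

\section{An example without finite conjugacy classes}

In this section we show that Claim~2 of Theorem~\ref{th:criterion} does not extend to all finitely generated groups, even if preservation is required for all systems of generators at once.

\begin{theorem}\label{th:example}
There exist a finitely generated group $G$ with $\operatorname{HFC}(G)=1$ and an infinite normal elementary abelian $2$-subgroup $K$ such that, for every admissible measure, the Laplacian absolutes of $G$ and $G/K$ coincide.
\end{theorem}

The subgroup $K$ is a group of lamp configurations on a half-line. An eigenfunction is invariant under a given lamp if most paths can be altered, with no change of weight, so as to flip just that lamp. This is easy when the lamp stays near the walker. To handle a lamp that escapes, we attach finite modules at a sparse sequence of points of the half-line. Each of them spreads the passage of a lamp through its point over many vertices of the path, in the manner of Schulman's tree codes~\cite{Sch}.

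\subhead{5.1. The half-line.}
Let $F$ be the free group on $a,b,c,d$, identified with its Cayley tree, and let $\Sigma$ be the set of these four letters and their inverses. The group $F$ acts on infinite binary sequences through the first Grigorchuk group: $a$ changes the first digit, and
\begin{gather*}
b(0\xi)=0a(\xi),\qquad c(0\xi)=0a(\xi),\qquad d(0\xi)=0\xi,\\
b(1\xi)=1c(\xi),\qquad c(1\xi)=1d(\xi),\qquad d(1\xi)=1b(\xi).
\end{gather*}
Let $X$ be the orbit of $o=1^\infty$. We use two known facts. First, up to loops and multiple edges the Schreier graph of $X$ is a half-line starting at $o$, and its first $2^m$ vertices are the sequences $u1^\infty$ with $u\in\{0,1\}^m$ (see~\cite{BG}). Second, Bartholdi and Erschler \cite[Proposition~4.4]{BE} proved that inverted orbits are small: there are $C_0$ and $\alpha\in(0,1)$ such that $\#\{q_0o,\dots,q_no\}\le C_0n^\alpha$ for every path $q_0,\dots,q_n$ in the tree $F$ with $n\ge1$. Paths may backtrack.

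\begin{lemma}\label{lem:orbit}
The point $p=1^m001^\infty$ lies at a distance $r\in[2^{m+1},2^{m+2})$ from~$o$. For every path $q_0,\dots,q_n$ in $F$ with $1\le n\le2^m$, we have $\#\{q_0p,\dots,q_np\}\le5C_0n^\alpha$.
\end{lemma}

\begin{proof}
The distance is read off from the first fact. For the second assertion we may assume that $q_0=1$. In the Grigorchuk group, a shortest word alternates between $a$ and letters from $\{b,c,d\}$. So an element of length at most $2l$ acts on what follows a given first digit as an element of length at most~$l$. Iterating, we see that $q_jp$ consists of the first $m$ digits of $q_jo$, followed by the image of $001^\infty$ under one of $1,a,b,c,d$. Now apply the second fact.
\end{proof}

Let $K=\FF[X]$ be the permutation module, with basis $\{\delta_x\}_{x\in X}$.

\subhead{5.2. Extensions of $K$ by finite modules.}

\begin{lemma}[coding lemma]\label{lem:code}
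Let $p\in X$, and let $L,R$ be positive integers. There are an $F$-module $K\oplus M$ containing $K$ as a submodule, with $\dim M\le168L^5$, and vectors $w_1,\dots,w_R\in M$, such that the space $U=M\oplus\FF\delta_p$ has the following properties.
\begin{itemize}
\item[(i)] $tU\subset U+\FF\,t\delta_p$ for every $t\in\Sigma$.
\item[(ii)] Let $\TT$ be a subtree of $F$ with at most $L$ vertices which contains a letter $t\in\Sigma$ but not $1$. If $A\subset\TT$ and $\#A>8L/R$, then
$$
t\delta_p\in U+\Span\{qw_j:q\in A,\ 1\le j\le R\}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
For each $\TT$ as in (ii), the set $\TT\cup\{1\}$ is the range of a path of length $2L$ from~$1$. So there are at most $2^{6L}$ such trees. The set $D_\TT=\{q^{-1}q':q,q'\in\TT\}$ has at most $L^2$ elements and is closed under taking suffixes of reduced words.

Let the four generators act by independent uniform permutations on a set of $3L^4$ points with a base point $y$. Reveal the points $gy$, $g\in D_\TT$, in order of increasing length of~$g$. Until a repetition occurs, each new point is uniform among at least $3L^4-L^2$ possibilities. So $g\mapsto gy$ is injective on $D_\TT$ with probability at least $1-L^4/(3L^4-L^2)\ge1/2$. Taking $7L$ independent samples, we find pointed $F$-sets $(Y_l,y_l)$, $1\le l\le7L$, such that for every $\TT$ one of these maps is injective.

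Let $N$ be the direct sum of eight copies of $\bigoplus_l\FF[Y_l]$, indexed by $\Sigma$. Then $\dim N=168L^5$. Let $e_s$ be the vector $(\delta_{y_l})_l$ in the copy with index~$s$. For each $\TT$, the vectors
\begin{equation}\label{eq:indep}
ge_s\qquad(g\in D_\TT,\ s\in\Sigma)
\end{equation}
are linearly independent.

Let $M$ be the dual space of $N$, and let $\rho$ be the dual action, $\langle n,\rho(s)v\rangle=\langle s^{-1}n,v\rangle$. Extend the action of $s\in\Sigma$ from $K$ to $K\oplus M$ by
\begin{equation}\label{eq:action}
sv=\rho(s)v+\langle e_s,\rho(s)v\rangle\,\delta_p+\langle e_{s^{-1}},v\rangle\,s\delta_p\qquad(v\in M).
\end{equation}
In $s^{-1}(sv)$ each term from $K$ occurs twice, so $s^{-1}(sv)=v$. Since $F$ is free, we obtain an $F$-module, and (i) holds.

Take $\TT$ and $t$ as in (ii), and a function $u\colon\TT\cup\{1\}\to\FF$ with $u(1)=0$ and $u(t)=1$. For $q\in\TT$ with reduced form $t_1\cdots t_n$ and prefixes $q_j=t_1\cdots t_j$ (so that $t_1=t$), put
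$$
\sigma_u(q)=\sum_{j=1}^n\bigl(u(q_{j-1})\,q^{-1}q_{j-1}e_{t_j}+u(q_j)\,q^{-1}q_je_{t_j^{-1}}\bigr)\in N.
$$
This is a combination of the vectors \eqref{eq:indep}. The vector $q^{-1}te_{t^{-1}}$ has coefficient $1$ in $\sigma_u(q)$. A comparison of lengths shows that it does not occur in $\sigma_u(q')$ for any other $q'\in\TT$ of length at most~$n$. Hence the vectors $\sigma_u(q)$, $q\in\TT$, are linearly independent.

Choose $w_1,\dots,w_R\in M$ independently and uniformly. For a fixed triple $(\TT,u,A)$ with $\#A>8L/R$, the probability that $\langle\sigma_u(q),w_j\rangle=0$ for all $q\in A$ and all $j$ is $2^{-R\#A}<2^{-8L}$. There are at most $2^{8L}$ triples. So we can fix the $w_j$ so that this happens for none of them.

Suppose that (ii) fails. Then some linear functional $\chi$ vanishes on $U$ and on all $qw_j$ with $q\in A$, while $\chi(t\delta_p)=1$. Put $u(q)=\chi(q\delta_p)$, and define $\sigma(q)\in N$ by $\langle\sigma(q),v\rangle=\chi(qv)$ for $v\in M$. Then $u(1)=0$, $u(t)=1$ and $\sigma(1)=0$. Formula \eqref{eq:action} gives
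$$
\sigma(qs)=s^{-1}\sigma(q)+u(q)\,s^{-1}e_s+u(qs)\,e_{s^{-1}}.
$$
Hence $\sigma=\sigma_u$ on $\TT$. So $\langle\sigma_u(q),w_j\rangle=\chi(qw_j)=0$ for all $q\in A$ and all $j$, contrary to the choice of the~$w_j$.
\end{proof}

\subhead{5.3. The group.}
For each integer $i\ge2$, called a \emph{level}, put
$$
\ell=i^4,\quad J=2^i,\quad L=3J\ell,\quad R=25\ell,\quad m=i^2,\quad T=2^{i^3}.
$$
Take $p$ and $r$ from Lemma~\ref{lem:orbit}, and then $M=M_i$, $U$ and $w_1,\dots,w_R$ from Lemma~\ref{lem:code}. Gluing the modules $K\oplus M_i$ along $K$, we get an $F$-module $E=K\oplus\bigoplus_iM_i$.

At level $i$, form a finite list $v_{i,1},v_{i,2},\dots$ of vectors of $E$ in three parts: first $w_1,\dots,w_R$; then a basis of $U$; then the vectors $\delta_y$ for all $y\in X$ within distance $2r$ of~$o$. Together these lists span~$E$.

We now embed $E$ in a finitely generated group in which the listed vectors are short, using a group of the type introduced by P.~Hall~\cite{Ha}. Let $B$ be the group of matrices
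$$
\begin{pmatrix}1&x&z\\0&g&y\\0&0&1\end{pmatrix},\qquad g\in F,\quad x,y,z\in\FF[F].
$$
It is generated by the diagonal copy of $F$ and the elementary matrices $e_{12}(1)$ and $e_{23}(1)$. The subgroup $Z=\{e_{13}(z)\}$ is central. Its basis element $e_{13}(g)=[e_{12}(g),e_{23}(1)]$, $g\in F$, has length $O(|g|+1)$ in $B$. Choose distinct elements $g_{i,j}\in F$ of length $O(\log(i+j))$, and a linear map $\zeta\colon Z\to E$ with $\zeta(e_{13}(g_{i,j}))=v_{i,j}$.

In the restricted wreath product $B\wr F$, map the subgroup $\bigoplus_{q\in F}qZq^{-1}$ onto $E$ by $qzq^{-1}\mapsto q\,\zeta(z)$. The kernel is $F$-invariant and central in the base group, so it is normal in $B\wr F$. Let $\widetilde G$ be the quotient of $B\wr F$ by this kernel. It has the following properties.
\begin{itemize}
\item It is finitely generated and contains $K\subset E$ as normal subgroups.
\item There is an epimorphism $\pi\colon\widetilde G\to F$, trivial on $E$, such that conjugation by $g$ acts on $E$ as $\pi(g)$.
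\item $|v_{i,j}|=O(\log(i+j))$.
\end{itemize}

\subhead{5.4. The subgroup $K$ is negligible in $\widetilde G$.}
Fix an admissible measure $\mu$ on $\widetilde G$, a positive eigenfunction $f$ with eigenvalue $\lambda$, and a point $x\in X$. We shall prove that
\begin{equation}\label{eq:goal}
f(\delta_x)\ge f(1).
\end{equation}
We work at one large level $i$ and write $v_j=v_{i,j}$. Constants may depend on $\mu$, $\lambda$ and $x$, but not on $i$ or~$j$.

The measure $\kappa=(i^3+1)^{-1}\sum_{n=0}^{i^3}\lambda^{-n}\mu^n$ satisfies $f(g)=\sum_y\kappa(y)f(gy)$. For large $i$, the images under $\pi$ of the elements of its support have length at most $\ell$, and all listed vectors have length $O(i^2)\le i^3$. So $\kappa(1)$ and $\kappa(v_j)$ are at least $(i+j)^{-\beta}$ for a constant~$\beta$. Put $\varepsilon_j=(i+j)^{-\beta-2}$. Then
\begin{equation}\label{eq:rates}
\varepsilon_j\ge i^{-O(1)},\qquad\varepsilon_j\ge2^{-O(i)},\qquad\varepsilon_j\ge2^{-O(i^2)}
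\end{equation}
on the first, second and third parts of the list, respectively.

We split $\kappa$ into \emph{symbols}, each with a weight and a value in $\widetilde G$. For every $j$ there are two \emph{switches of type $v_j$}, both of weight $\varepsilon_j$, with values $1$ and $v_j$. Since $2\sum_j(i+j)^{-2}\le1$, the switches with a given value $y$ have total weight at most $\kappa(y)$. The rest of $\kappa(y)$ is the weight of an \emph{ordinary} symbol with value~$y$.

For a word of $T$ symbols, let $g_n$ be the product of its first $n$ values, and let $q_n=\pi(g_n)$. Give the word the probability $f(g_T)/f(1)$ times the product of the weights of its symbols. Given the first $n$ symbols, a symbol of weight $\omega$ and value $y$ comes next with probability $\omega f(g_ny)/f(g_n)$. In particular, a switch of type $v_j$ comes next with probability at least~$\varepsilon_j$. Let $V_n\subset E$ be the span of the vectors $q_{l-1}v_j$, over all $l\le n$ and $j$ such that the $l$th symbol is a switch of type~$v_j$.

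Group together the words that differ only in the choice between the two switches of each type, at each place where a switch occurs. Words in one class have the same weight and the same space $V_T$. Their products $g_T$ run through a coset $V_Tg$, taking each value equally often. So if $\delta_x\in V_T$, the sums of $f(\delta_xg_T)$ and of $f(g_T)$ over the class are equal. Since $f(\delta_x)$ is the weighted sum of $f(\delta_xg_T)$ over all words, we get
$$
f(\delta_x)\ge f(1)\,\mathbb P(\delta_x\in V_T).
$$
Thus \eqref{eq:goal} follows from the next lemma.

\begin{lemma}\label{lem:capture}
$\mathbb P(\delta_x\in V_T)\to1$ as $i\to\infty$.
\end{lemma}

\begin{proof}
A \emph{trial} at time $n<T$ consists in naming a listed vector. Whether a trial is made, and which vector is named, depend only on the first $n$ symbols. The trial \emph{succeeds} if the next symbol is a switch of the named type. Suppose that all named types have weight at least $\varepsilon$. Comparison with independent trials and Chernoff's inequality give
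\begin{equation}\label{eq:chernoff}
\mathbb P\bigl(\text{at least $I$ trials are made and at most $\varepsilon I/2$ succeed}\bigr)\le e^{-\varepsilon I/8}.
\end{equation}

Let the \emph{height} $h(q)$ of $q\in F$ be the distance from $o$ to $q^{-1}x$ in $X$. It changes by at most $1$ along an edge of $F$. Since $X$ is a half-line, $h(q)=r$ means that $q\delta_p=\delta_x$. Join consecutive points $q_n$ by geodesics; these have length at most~$\ell$. We show that each of three events has probability tending to~$1$.

\smallskip
\emph{(A) Either $\delta_x\in V_T$, or $h(q_n)>2r$ for some $n<T$.}

Whenever $h(q_n)\le2r$, name $q_n^{-1}\delta_x$, which lies in the third part of the list. One success puts $\delta_x$ in $V_T$. So if (A) fails, there are $T$ trials and no success. By \eqref{eq:rates} and \eqref{eq:chernoff}, this has probability at most $\exp(-2^{i^3-O(i^2)})$.

\smallskip
\emph{(B) We have $q_nU\subset V_n$ for some $n<T_0:=\lfloor2^m/\ell\rfloor$.}

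Whenever $n<T_0$ and $q_nU\not\subset V_n$, name a listed basis vector $v$ of $U$ with $q_nv\notin V_n$. The successes give linearly independent vectors in $\sum_{n<T_0}q_nU$. The path through these $q_n$ has at most $2^m$ edges. By Lemmas~\ref{lem:code}(i) and~\ref{lem:orbit}, the number of successes is at most
$$
\dim U+5C_02^{\alpha m}\le2^{\alpha i^2+O(i)}.
$$
If (B) fails, there are $T_0$ trials, and here $\varepsilon T_0\ge2^{i^2-O(i)}$. Since $\alpha<1$, estimate \eqref{eq:chernoff} applies and the probability tends to~$0$.

\smallskip
To state the third event, take a time $n$ with $1\le n<T$, and an edge $(q,qt)$ of the geodesic from $q_{n-1}$ to $q_n$, directed towards~$q_n$. Its \emph{branch} is the component of $qt$ in the tree with this edge removed. Let $z_1,z_2,\dots$ be the distinct points of the branch among $q_n,\dots,q_{T-1}$, in order of first appearance. Each $z_k$ is within distance $\ell$ of $qt$ or of an earlier $z_{k'}$. So the subtree $\TT_k$ spanned by $qt,z_1,\dots,z_k$ satisfies
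\begin{equation}\label{eq:hull}
\#\TT_k\le k\ell+1 .
\end{equation}

\emph{(C) For every such time and edge for which $z_{2J}$ exists, $qt\delta_p\in qU+V_T$.}

Fix $n$ and the position of the edge on the geodesic. The edge is then determined by the first $n$ symbols. Suppose that $z_k$, $k\le2J$, first appears at time $n'\ge n$. If $z_kw_j\notin qU+V_{n'}$ for some $j$, name such a~$w_j$. The successes give vectors that are linearly independent modulo $qU$. Let $\TT$ be the largest of the trees $\TT_k$ with $k\le2J$. By Lemma~\ref{lem:code}(i), these vectors lie in $qU+\Span\{z\delta_p:z\in\TT\}$. By \eqref{eq:hull}, $\#\TT\le L$, so $\TT$ is covered by a path of length at most $2L\le2^m$. By Lemma~\ref{lem:orbit}, there are at most $5C_0(2L)^\alpha$ successes.

Here $\varepsilon\ge i^{-O(1)}$, so this number is less than $\varepsilon J/2$ for large $i$. By \eqref{eq:chernoff}, fewer than $J$ trials are made, except with probability at most $e^{-\varepsilon J/8}$. Suppose that fewer than $J$ trials are made and that $z_{2J}$ exists. Then more than $J$ of the points $z_1,\dots,z_{2J}$ satisfy $z_kw_j\in qU+V_T$ for all $j$. Since $J>8L/R$, Lemma~\ref{lem:code}(ii) applied to $q^{-1}\TT$ gives $qt\delta_p\in qU+V_T$. Summing over times and positions, we see that (C) fails with probability at most
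$$
T\ell\,e^{-\varepsilon J/8}\le2^{i^3}i^4\exp\bigl(-2^ii^{-O(1)}\bigr)\longrightarrow0 .
$$

Suppose finally that (A), (B) and (C) hold but $\delta_x\notin V_T$. Take $n_0<T_0$ with $q_{n_0}U\subset V_T$, and $n_1<T$ with $h(q_{n_1})>2r$. For $n<T_0$ and large $i$ we have $h(q_n)\le h(1)+2^m<r$. Hence $n_0<n_1$, and the geodesic from $q_{n_0}$ to $q_{n_1}$ has a first vertex $q^*$ of height~$r$.

Let $(q,qt)$ be an edge of this geodesic between $q_{n_0}$ and $q^*$. Since $F$ is a tree, the geodesic from $q_{n-1}$ to $q_n$ crosses this edge in the same direction for some $n$ with $n_0<n\le n_1$. The branch contains $q_{n_1}$, whose distance from $qt$ exceeds $r$ because $h(qt)\le r$. By \eqref{eq:hull}, $q_{n_1}=z_k$ for some $k\ge r/\ell\ge2J$. So (C) and Lemma~\ref{lem:code}(i) give $qtU\subset qU+V_T$. Moving along the geodesic from $q_{n_0}$, we obtain $q^*U\subset V_T$. But $q^*U$ contains $q^*\delta_p=\delta_x$, a contradiction.
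\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}]
Apply \eqref{eq:goal} to the left translates of $f$. This gives $f(g\delta_x)\ge f(g)$ for all $g$, and equality follows because $\delta_x$ has order~$2$. The elements $\delta_x$ generate $K$, so $K$ is negligible in $\widetilde G$ for every admissible measure.

A nonzero element of $K$ has a finite nonempty support in the infinite transitive $F$-set $X$, so its conjugacy class is infinite. Hence $K\cap\operatorname{HFC}(\widetilde G)=1$. Thus $K$ embeds as a normal subgroup in $G=\widetilde G/\operatorname{HFC}(\widetilde G)$, and $\operatorname{HFC}(G)=1$.

Let $\mu$ be an admissible measure on $G$. The preimage of its support generates $\widetilde G$ as a semigroup. So does some finite subset of this preimage, which we may choose to map onto the support. Hence $\mu$ is the image of an admissible measure on $\widetilde G$, and $K$ is negligible for~$\mu$. Lemma~\ref{lem:dictionary} completes the proof.
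\end{proof}

\begin{remarks}
1. The kernel in the example is abelian, and $G$ acts on it through the Grigorchuk group. So in case (a) of Theorem~\ref{th:criterion}, solvability of the image in $\operatorname{Aut}K$ can be replaced neither by its amenability nor by solvability of~$K$.

2. The kernel in the example is not finitely generated. We do not know whether a negligible subgroup can be finitely generated and of intermediate growth. If it cannot, then the criterion holds for all finitely generated kernels.
\end{remarks}

\end{document}
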